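\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newcommand{\twr}{{\rm twr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\vspace{-0.5in} On the last case of the Erd\H os--Hajnal hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
Let $r_k(k+1,t;n)$ be the least $N$ such that every red/blue coloring of the $k$-subsets of an $N$-set has $t$ red edges on some $k+1$ vertices or a blue clique on $n$ vertices. Erd\H os and Hajnal conjectured in 1972 that this function is a tower of height $t-1$ for $2\le t\le k$. The height is now known except when $t=k\ge4$, where the best lower bound has been $\twr_{k-2}(n^{c\log\log n})$. We prove that for every $k\ge5$,
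$$r_k(k+1,k;n)\ \ge\ \twr_{k-2}\big(n^{c\log n/\log\log n}\big).$$
We also show that the tower height for all $k\ge5$ is governed by a single ordered problem about $4$-sets. For that problem our construction is best possible among stepping-up colorings, apart from the factor $\log\log n$. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

We call the $k$-subsets of a vertex set \emph{edges}, and we call a set of vertices \emph{blue} if all edges inside it are blue. Logarithms are to base $2$, and $\twr_1(x)=x$, $\twr_{i+1}(x)=2^{\twr_i(x)}$. The Ramsey number $r_k(s,n)$ is the least $N$ for which every red/blue coloring of the $k$-subsets of $[N]$ has a red clique on $s$ vertices or a blue set of size $n$. For $k\ge3$ the classical bounds on $r_k(n,n)$ differ by one exponential \cite{EHR,ER}. To understand how each exponential arises, Erd\H os and Hajnal \cite{EH} counted the red edges on a fixed number of vertices.

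\begin{definition}
The number $r_k(s,t;n)$ is the least $N$ for which every red/blue coloring of the $k$-subsets of $[N]$ has $s$ vertices spanning at least $t$ red edges, or a blue set of size $n$.
\end{definition}

For $s=k+1$ the Erd\H os--Rado argument bounds this by $\twr_{t-1}(n^{O(1)})$. Erd\H os and Hajnal predicted that each additional red edge really does cost an exponential.

\begin{conjecture}[Erd\H os--Hajnal \cite{EH}]\label{conj}
If $2\le t\le k$, then $r_k(k+1,t;n)\ge\twr_{t-1}(cn)$ for some $c=c(k,t)>0$.
\end{conjecture}

They proved this for $t\le3$. For larger $t$ the situation is as follows.

$\bullet$ Mubayi and Suk \cite{MS} proved the conjecture for $t\le k-2$. After work of Fox and He \cite{FH}, Mulrenin and Pohoata \cite{MP}, and Bai, Hu, Liu and Wang \cite{BHLW}, we know that $r_k(k+1,t;n)=\twr_{t-1}(\Theta(n^{k-t+1}\log n))$ for $3\le t\le k-2$.

$\bullet$ For $t=k-1$, Mubayi, Suk and Zhu \cite{MSZ} determined the tower height.

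$\bullet$ For $t=k+1$, which is the classical number $r_k(k+1,n)$, the height was determined by Du, Hu, Liu and Wang \cite{DHLW}; see also \cite{FLLN}.

This leaves $t=k\ge4$. The best bounds here, due to Fan, Hu, Lin and Lu \cite{FHLL} and to Mubayi and Suk \cite{MS}, are
\begin{equation}\label{old}
\twr_{k-2}\big(n^{c\log\log n}\big)\ \le\ r_k(k+1,k;n)\ \le\ \twr_{k-1}(Cn\log n).
\end{equation}
Our main result improves the lower bound in every uniformity except $4$.

\begin{theorem}\label{main}
For every $k\ge5$ there is $c=c(k)>0$ such that, for all large $n$,
$$r_k(k+1,k;n)\ \ge\ \twr_{k-2}\big(n^{c\log n/\log\log n}\big).$$
\end{theorem}

The lower bound in (\ref{old}) comes from the case $k=4$ by stepping up. Our starting point is that stepping up needs less than a coloring with at most three red edges on any five vertices. Four red edges are harmless, provided that the blue edge is in the right position.

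\begin{definition}
The \emph{initial edge} of an ordered $(k+1)$-set consists of its first $k$ elements. A red/blue coloring of the $k$-subsets of an ordered set is \emph{admissible} if every $(k+1)$-set with a red initial edge has at least two blue edges. Let $q_k(n)$ be the least $N$ for which every admissible coloring of the $k$-subsets of $[N]$ has a blue set of size $n$.
\end{definition}

A coloring with at most $k-1$ red edges on any $k+1$ vertices is admissible, so
\begin{equation}\label{trivial}
r_k(k+1,k;n)\le q_k(n).
\end{equation}
In fact $q_4$ controls the whole problem for $k\ge5$.

\begin{theorem}\label{reduction}
For every $k\ge5$ there is $C=C(k)$ such that, for all large $n$,
$$\twr_{k-3}\big(q_4(\lfloor n^{1/C}\rfloor)-1\big)\ \le\ r_k(k+1,k;n)\ \le\ \twr_{k-3}\big(q_4(n)^C\big).$$
\end{theorem}

Thus $r_k(k+1,k;n)$ has the conjectured height either for all $k\ge5$ or for none, according to whether $q_4(n)$ is doubly exponential in a power of $n$. Theorem~\ref{main} follows at once from Theorem~\ref{reduction} and the next bound, which is the main construction of the paper.

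\begin{theorem}\label{ordered}
There is $c>0$ such that $q_4(n)\ge2^{n^{c\log n/\log\log n}}$ for all large $n$.
\end{theorem}

Order $\{0,1\}^L$ lexicographically, and let $\delta(a,b)$ be the first coordinate in which $a$ and $b$ differ. A \emph{stepping-up coloring} of the $4$-subsets of $\{0,1\}^L$ is one in which the color of $a_1<a_2<a_3<a_4$ depends only on the sequence $\delta(a_1,a_2),\delta(a_2,a_3),\delta(a_3,a_4)$. We prove Theorem~\ref{ordered} with such a coloring, taking $L=n^{c\log n/\log\log n}$. No coloring of this kind can do much better.

\begin{theorem}\label{limit}
Let $n\ge4$. If $\{0,1\}^L$ has an admissible stepping-up coloring with no blue set of size $n$, then $L<(3n^3)^{\lceil\log n\rceil}$.
\end{theorem}

{\bf Remarks.}

$\bullet$ We fall short of Conjecture~\ref{conj}, since the tower in Theorem~\ref{main} is still one level too low. Our coloring of $4$-sets does have five vertices spanning four red edges, so it gives nothing new for $r_4(5,4;n)$.

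$\bullet$ By (\ref{trivial}) and Theorem~\ref{reduction}, the conjecture for $t=k$ and any one $k\ge4$ would produce admissible colorings of $4$-sets on doubly exponentially many vertices. By Theorem~\ref{limit}, these cannot be stepping-up colorings.

$\bullet$ Admissibility is the ordered condition that Mubayi and Suk \cite{MS} use for their upper bounds. Making one fixed non-monotone shape red, as in Lemma~\ref{step}, is also their idea. Stepping up from a sparse Ramsey graph to obtain a quasipolynomial exponent goes back to Conlon, Fox and Sudakov \cite{CFS}. Coloring non-monotone $4$-sets according to a random coloring of pairs of coordinates is done in \cite{MS2,DHLW,FLLN}. What is new here is the use of the ordered condition for lower bounds, together with the pair of complementary rules (ii) and (iii) in Section~\ref{lower} that it makes possible.

\section{The upper bound}

The upper bound in Theorem~\ref{reduction} is the argument of Erd\H os and Rado \cite{ER}, keeping track of the initial edge as in \cite{MS}. We include it for completeness.

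\begin{lemma}\label{er}
For $n\ge k\ge5$ we have $q_k(n)\le2^{q_{k-1}(n)^k}$.
\end{lemma}

\begin{proof}
Put $m=q_{k-1}(n)$ and $N=2^{m^k}$, and let $\chi$ be an admissible coloring of the $k$-subsets of $S_0=[N]$. For $i=1,\dots,m$, let $v_i=\min S_{i-1}$. Classify the vertices $w\in S_{i-1}\setminus\{v_i\}$ by the colors of the edges $A\cup\{v_i,w\}$, where $A$ runs over the $(k-2)$-subsets of $\{v_1,\dots,v_{i-1}\}$, and let $S_i$ be a largest class. While $|S_{i-1}|\ge2$ we have $|S_i|\ge|S_{i-1}|\,2^{-1-\binom{i-1}{k-2}}$. Since $m+\binom m{k-1}\le m^k$, the process runs to the end and we can pick $v_{m+1}\in S_m$.

The color of an edge inside $\{v_1,\dots,v_{m+1}\}$ depends only on its first $k-1$ elements. This defines a coloring $\psi$ of the $(k-1)$-subsets of $\{v_1,\dots,v_m\}$. If a $k$-set $U$ had a red initial edge and at most one blue edge under $\psi$, then the same would hold for $U\cup\{v_{m+1}\}$ under $\chi$. So $\psi$ is admissible and has a blue set of size $n$. This set is also blue under $\chi$.
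\end{proof}

Applying the lemma $k-4$ times, and using $\twr_j(x)^k\le\twr_j(kx)$ for $j\ge2$ and $x\ge1$, gives $q_k(n)\le\twr_{k-3}(q_4(n)^C)$. The upper bound in Theorem~\ref{reduction} now follows from (\ref{trivial}).

\section{The lower bound}\label{lower}

We describe the stepping-up method (see \cite{GRS}) in the language of trees. A nonempty set $S\subset\{0,1\}^L$ determines a binary tree $T(S)$ whose leaves, from left to right, are the elements of $S$ in increasing order. If $|S|=1$, the tree is a single leaf. Otherwise let $x$ be the first coordinate on which the elements of $S$ do not all agree. The root then has \emph{level} $x$, and its left and right subtrees are the trees of $\{a\in S:a(x)=0\}$ and $\{a\in S:a(x)=1\}$.

By a \emph{node} we mean a vertex of the tree that is not a leaf, so $T(S)$ has $|S|-1$ nodes. The nodes in the left (right) subtree of a node are its \emph{left (right) descendants}. We use the same letter for a node and its level. All paths start at the root and go down. The following facts are immediate.

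\begin{description}
\item[Property A:] Levels increase strictly along every path. Conversely, every binary tree whose nodes carry levels from $[L]$ that increase along paths is $T(S)$ for some $S$.
\item[Property B:] The tree $T(S\setminus\{a\})$ arises from $T(S)$ by deleting the leaf $a$ and replacing its parent by its sibling. The remaining nodes keep their levels.
\end{description}

A set is a \emph{right comb} if the left child of each of its nodes is a leaf, and \emph{left combs} are defined symmetrically. Suppose that a path to a leaf turns right at the nodes $x_1,\dots,x_j$. Then this leaf, together with one leaf from the left subtree of each $x_i$, forms a right comb with levels $x_1,\dots,x_j$. The same holds for left turns and left combs.

We first reduce the problem to $4$-sets.

\begin{lemma}\label{step}
For $n\ge k\ge5$ we have $r_k(k+1,k;2n^{k-3})>2^{q_{k-1}(n)-1}$.
\end{lemma}

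\begin{proof}
Let $L=q_{k-1}(n)-1$, and let $\phi$ be an admissible coloring of the $(k-1)$-subsets of $[L]$ with no blue set of size $n$. Call a $k$-subset of $\{0,1\}^L$ a \emph{hook} if its root has two leaves in its left subtree and a left comb with $k-2$ leaves as its right subtree. Color the $k$-subsets of $\{0,1\}^L$ as follows.

$\bullet$ A left or right comb gets the color that $\phi$ gives to its set of levels.

$\bullet$ Hooks are red, and all other edges are blue.

Suppose that a $(k+1)$-set $Y$ has at least $k$ red edges. Any two of them share $k-1\ge4$ vertices. A $(k-1)$-subset of a left or right comb is a comb of that kind only, while a $(k-1)$-subset of a hook is not a comb of either kind. So the red edges are all hooks, all right combs, or all left combs.

{\bf Case 1.} They are hooks. Say the root of $Y$ has $i$ leaves on its left. If $i\in\{1,k\}$, then $k$ of the edges have a root with a leaf as a child, and these are not hooks. Otherwise every edge has the same root as $Y$. A hook then arises only if $i=2$ and a vertex is deleted on the right, or $i=3$ and a vertex is deleted on the left. So there are at most $k-1$ hooks, a contradiction.

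{\bf Case 2.} They are right combs; left combs are symmetric. Every triple of $Y$ lies in a red edge and so is a right comb. Hence $Y$ is a right comb, with levels $x_1<\dots<x_k$, say. By Property~B, two edges of $Y$ have the levels $x_1,\dots,x_{k-1}$, and each other $(k-1)$-set of these levels belongs to one edge. If $\phi(x_1,\dots,x_{k-1})$ is blue, then $Y$ has two blue edges. If it is red, then $Y$ has two blue edges because $\phi$ is admissible. This is again a contradiction.

Now let $S$ be a blue set. A path to a leaf of $T(S)$ turns right at most $n-1$ times, because the levels at which it does so form a blue set under $\phi$. The same holds for left turns. Consider the path that turns left when the left child is a node, and right otherwise. It has at most $2n-2$ nodes.

Each subtree hanging off this path is a single leaf, or the right subtree of a node whose left child is a node. In the second case no path in that subtree turns left $k-3$ times, since $S$ contains no hook. By Pascal's rule, a tree in which all paths have at most $a$ left turns and at most $b$ right turns has at most $\binom{a+b}a\le(b+1)^a$ leaves. Therefore $|S|\le(2n-2)n^{k-4}+1<2n^{k-3}$.
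\end{proof}

We turn to $4$-sets. For $D,D'\in\{L,R\}$, a $4$-set has \emph{type} $DD'(x,y,z)$ if its root $x$ has a child $y$ on side $D$, and $y$ has a child $z$ on side $D'$, both being nodes. It has type $B(x;w,y)$ if its root $x$ has the nodes $w$ and $y$ as its left and right children. (In a type, the letter $L$ always stands for ``left''.) The five kinds of types
$$RR(x,y,z),\quad RL(x,y,z),\quad LR(x,y,z),\quad LL(x,y,z),\quad B(x;w,y)$$
correspond to the $\delta$-sequences $(x,y,z)$, $(x,z,y)$, $(y,z,x)$, $(z,y,x)$ and $(w,x,y)$. So a stepping-up coloring is the same thing as a coloring of types. Property~B gives the next two properties.

\begin{description}
\item[Property C:] If $y$ is a descendant of $x$ on side $D$ in $T(S)$, and $z$ is a descendant of $y$ on side $D'$, then $S$ has a subset of type $DD'(x,y,z)$. If $w$ is a left descendant and $y$ a right descendant of $x$, then $S$ has a subset of type $B(x;w,y)$.

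\item[Property D:] The tree of a $5$-set has one of the following forms.

(D1) Its nodes $x,y,z,w$ lie on a path that turns to the sides $D_1,D_2,D_3$ at $x,y,z$. The edges have types
$$D_1D_2(x,y,z)\text{ twice},\quad D_1D_2(x,y,w),\quad D_1D_3(x,z,w),\quad D_2D_3(y,z,w).$$
The initial edge has type $D_2D_3(y,z,w)$ if $D_1=L$, and type $RR(x,y,z)$ if $D_1D_2D_3=RRR$.

(D2) The root $x$ has a child $y$ on side $D$, and $y$ has the nodes $z$ and $w$ as its left and right children. The edges have types
$$DL(x,y,z)\text{ twice},\quad DR(x,y,w)\text{ twice},\quad B(y;z,w).$$
If $D=R$, the initial edge has type $RL(x,y,z)$.

(D3) The root $x$ has the node $y$ as its child on side $D$ and the node $w$ as its other child, and $y$ has the node $z$ as its child on side $D'$. The edges have types
$$\begin{array}{llll}
RD'(x,y,z)\text{ twice},& B(x;w,y)\text{ twice},& B(x;w,z)&\text{ if }D=R,\\
LD'(x,y,z)\text{ twice},& B(x;y,w)\text{ twice},& B(x;z,w)&\text{ if }D=L.
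\end{array}$$
If $D=D'=R$, the initial edge has type $B(x;w,y)$.
\end{description}

Our coloring is built from two structures on the pairs of levels. Each pair $xy$ gets a bit $\sigma(xy)\in\{0,1\}$, and some pairs are declared \emph{rare}. A triple $x<y<z$ is \emph{special} if its three pairs are rare, $\sigma(xy)=1$, and $\sigma(xz)=\sigma(yz)=0$.

\begin{lemma}\label{random}
Let $m$ be large, and put $h=\lfloor\log m/\log\log m\rfloor$, $\lambda=\lfloor\log^2m\rfloor$ and $L=m^h$. The bits and the rare pairs on $[L]$ can be chosen so that

{\rm(a)} a set of levels all of whose pairs are rare has size at most $3h$;

{\rm(b)} a set of levels on whose pairs $\sigma$ is constant has size less than $\lambda$;

{\rm(c)} every set of $m^4$ levels contains a special triple.
\end{lemma}

\begin{proof}
Choose the bits uniformly and make each pair rare with probability $1/m$, all independently. For $s=2h+3$, the expected number of $s$-sets with all pairs rare is at most $L^sm^{-\binom s2}=m^{-s}$. As $2h+2\le3h$, part (a) holds with high probability. Since $\log L=o(\lambda)$, the expected number of $\lambda$-sets with constant $\sigma$ is at most $2L^\lambda2^{-\binom\lambda2}=o(1)$, which gives (b).

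A set of $m^4$ levels contains three disjoint parts of size $b=\lfloor m^4/3\rfloor$. A Latin square on these parts gives $b^2$ triples, no two of which share a pair. Each is special with probability $1/(8m^3)$, independently of the others. So the set has no special triple with probability at most $e^{-m^5/100}$. There are at most $L^{m^4}=e^{o(m^5)}$ such sets, and (c) follows.
\end{proof}

\emph{Proof of Theorem \ref{ordered}.} Fix a choice as in Lemma~\ref{random}, and color the $4$-subsets of $\{0,1\}^L$ by their types.

\begin{itemize}
\item[(i)] $RR(x,y,z)$ and $LL(x,y,z)$ are red if and only if $x<y<z$ is special.
\item[(ii)] $LR(x,y,z)$ is red if and only if $\sigma(xy)=1$ and, in addition, $\sigma(yz)=1$ or neither of $xy$, $yz$ is rare.
\item[(iii)] $B(x;w,y)$ is red if and only if $\sigma(xw)=0$ and, in addition, $\sigma(xy)=0$ or neither of $xw$, $xy$ is rare.
\item[(iv)] $RL(x,y,z)$ is always blue.
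\end{itemize}

{\bf Claim 1.} This coloring is admissible.

\begin{proof}
Take a $5$-set with a red initial edge, and use the notation of Property~D. We must find two blue edges.

{\bf Case 1.} The tree has form (D1).

\emph{Case 1.1.} $D_1D_2D_3$ is $RLR$, $RLL$ or $RRL$. At least two edges have an $RL$ type, and they are blue.

\emph{Case 1.2.} $D_1D_2D_3$ is $RRR$ or $LLL$. If $x,y,z$ is not special, then the two edges with these levels are blue. If it is special, then $\sigma(xz)=\sigma(yz)=0$, so neither $x,z,w$ nor $y,z,w$ is special.

\emph{Case 1.3.} $D_1D_2D_3=LRR$. The initial edge $RR(y,z,w)$ is red, so $yw$ and $zw$ are rare and have bit $0$. By (ii), both $LR(x,y,w)$ and $LR(x,z,w)$ are blue.

\emph{Case 1.4.} $D_1D_2D_3=LLR$. The initial edge $LR(y,z,w)$ is red, so $\sigma(yz)=1$. Then $x,y,z$ is not special, and the two edges of type $LL(x,y,z)$ are blue.

\emph{Case 1.5.} $D_1D_2D_3=LRL$. The initial edge has an $RL$ type and is blue, so this case does not occur.

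{\bf Case 2.} The tree has form (D2). If $D=R$, the two edges of type $RL(x,y,z)$ are blue. If $D=L$, the initial edge is $B(y;z,w)$, and it suffices to show that $LL(x,y,z)$ and $LR(x,y,w)$ are not both red. Suppose they are. By (i), the pairs $xy$ and $yz$ are rare. Then (ii) applied to $LR(x,y,w)$ gives $\sigma(yw)=1$, while (iii) applied to $B(y;z,w)$ gives $\sigma(yw)=0$, a contradiction.

{\bf Case 3.} The tree has form (D3). We may assume that $DD'(x,y,z)$ is red, since two edges have this type. If $D=R$, then $D'=R$, so $xy$ is rare and has bit $1$. By (iii), the two edges of type $B(x;w,y)$ are blue. If $D=L$, then $\sigma(xy)=1$ by (i) or (ii), and the two edges of type $B(x;y,w)$ are blue.
\end{proof}

Now let $S$ be a blue set with $|S|\ge2$. We will show that $|S|<m^{27}$. By Property~C, rule (i) and Lemma~\ref{random}(c), a path to a leaf of $T(S)$ turns fewer than $m^4$ times in each direction. So it has at most $2m^4-2$ nodes. By Property~C and rules (ii) and (iii), the following hold whenever $y$ is a left descendant of $x$.

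\begin{itemize}
\item[(1)] If $\sigma(xy)=1$, then for every right descendant $z$ of $y$ we have $\sigma(yz)=0$, and at least one of $xy$, $yz$ is rare.
\item[(2)] If $\sigma(xy)=0$, then for every right descendant $z$ of $x$ we have $\sigma(xz)=1$, and at least one of $xy$, $xz$ is rare.
\end{itemize}

Call a node a \emph{fork} if both its children are nodes, and a \emph{tip} if both are leaves. The \emph{right pairs} of a fork $x$ are the pairs $xz$ with $z$ a right descendant of $x$. At each fork we \emph{mark} one of the two turns: the right turn if all its right pairs are rare, and the left turn otherwise.

\medskip
{\bf Claim 2.} Every path makes at most $6h$ marked turns.

\begin{proof}
Any two forks at which the path makes a marked right turn form a rare pair, by definition. Suppose that it makes marked left turns at $x$ and later at $y$. Each of these forks has a right pair that is not rare. Applying (1) if $\sigma(xy)=1$, and (2) if $\sigma(xy)=0$, we see that $xy$ is rare. By Lemma~\ref{random}(a), there are at most $3h$ marked turns in each direction.
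\end{proof}

Call a fork \emph{pure of value $i$} if all its right pairs have bit $i$, and \emph{mixed} if both bits occur.

\medskip
{\bf Claim 3.} Every path to a tip passes through at most $4\lambda$ pure forks, and turns left at no more than one mixed fork.

\begin{proof}
Let $x$ and $y$ be forks, with $y$ a left descendant of $x$. If $x$ has a right pair with bit $0$, then $\sigma(xy)=1$ by (2). If $y$ has a right pair with bit $1$, then $\sigma(xy)=0$ by (1). In particular, $x$ and $y$ are not both mixed, which proves the second statement. Moreover, if both are pure of value $i$, then $\sigma(xy)=1-i$.

Sort the pure forks on the path into four classes, by their value $i$ and by the direction of the turn. The bit $\sigma$ is constant on the pairs of each class: it equals $i$ for right turns and $1-i$ for left turns. By Lemma~\ref{random}(b), each class has fewer than $\lambda$ members.
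\end{proof}

We now count tips. Given a tip, number the mixed forks on the path to it, and separately the pure forks, starting from the root. Record

$\bullet$ the number of the mixed fork at which the path turns left, or $0$ if there is none;

$\bullet$ the set of numbers of the pure forks at which it makes the marked turn.

\noindent This record determines the tip. Indeed, it tells us how to turn at each fork, and at any other node that is not a tip only one child is a node. There are at most $2m^4$ possibilities for the first entry. By Claims 2 and 3, the second entry is a subset of $[4\lambda]$ of size at most $6h$. The number of such subsets is at most
$$(4\lambda+1)^{6h}\le(\log m)^{18h}\le m^{18}.$$
So there are at most $2m^{22}$ tips. Every node lies on the path to some tip, and hence
$$|S|\le(2m^4-2)\cdot2m^{22}+1<m^{27}.$$
Together with Claim 1, this gives $q_4(m^{27})>2^{m^h}$. Taking $m=\lfloor n^{1/27}\rfloor$ completes the proof. \qed

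\medskip
\emph{Proof of the lower bounds in Theorems \ref{main} and \ref{reduction}.} By Lemma~\ref{step} and (\ref{trivial}), for $n\ge j\ge5$,
$$q_j(n^{j-2})-1\ \ge\ r_j(j+1,j;n^{j-2})-1\ \ge\ 2^{q_{j-1}(n)-1}.$$
Applying this for $j=5,\dots,k$ gives $r_k(k+1,k;n^C)\ge\twr_{k-3}(q_4(n)-1)$ for all large $n$, where $C=\prod_{j=5}^k(j-2)$. This is the lower bound in Theorem~\ref{reduction}. Replacing $n$ by a fixed power of $n$ changes only the constant $c$ in $n^{c\log n/\log\log n}$, so Theorem~\ref{main} follows from Theorem~\ref{ordered}. \qed

\section{The limit of stepping up}

\emph{Proof of Theorem \ref{limit}.} Fix an admissible stepping-up coloring of $\{0,1\}^L$ with no blue set of size $n$. We show that every large set of levels has an element that can serve as the root of a blue set.

\medskip
{\bf Claim 4.} Let $U\subset[L]$ with $|U|\ge3n$. There are $x\in U$ and sets $U_L,U_R\subset U$ of levels larger than $x$, each of size at least $|U|/(3n^3)$, such that

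$\bullet$ $LL(x,y,z)$ and $LR(x,y,z)$ are blue for all $y<z$ in $U_L$;

$\bullet$ $RR(x,y,z)$ and $RL(x,y,z)$ are blue for all $y<z$ in $U_R$;

$\bullet$ $B(x;u,y)$ is blue for all $u>x$ and $y\in U_R$.

\begin{proof}
By Property~A, any $n$ levels are the levels of a right comb with $n+1$ leaves, and this comb is not blue. So any $n$ levels contain a triple whose $RR$ type is red. By averaging, a set $X$ of at least $n$ levels contains at least $\binom{|X|}3/\binom n3\ge|X|^3/n^3$ such triples. Hence there are $x<w$ in $X$ such that $RR(x,y,w)$ is red for at least $|X|/n^3$ levels $y\in X$ between them. In the same way, there are $v<x$ in $X$ such that $LL(v,x,y)$ is red for at least $|X|/n^3$ levels $y\in X$ larger than $x$.

Call $x\in U$ \emph{right-good} if there is $w$ such that the set
$$U_R=\{y\in U:\ x<y<w,\ RR(x,y,w)\text{ is red}\}$$
has size at least $|U|/(3n^3)$. Call it \emph{left-good} if there is $v<x$ such that the set
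$$U_L=\{y\in U:\ y>x,\ LL(v,x,y)\text{ is red}\}$$
has size at least $|U|/(3n^3)$. By the previous paragraph, every subset of $U$ of size at least $|U|/3$ contains a right-good level and a left-good level. So fewer than $|U|/3$ levels fail each condition, and some $x$ satisfies both. Fix this $x$, together with $v$, $w$, $U_L$ and $U_R$.

Each row of the following table describes a $5$-set, which exists by Property~A. The third column lists edges that are known to be red, and the last column gives the type of the initial edge, as in Property~D.
$$\begin{array}{llll}
\text{range}&\text{form and levels}&\text{red edges}&\text{initial edge}\\ \hline
y<z\text{ in }U_L&\text{(D1)},\ LLL,\ v,x,y,z&LL(v,x,y)\text{ twice},\ LL(v,x,z)&LL(x,y,z)\\
y<z\text{ in }U_L&\text{(D1)},\ LLR,\ v,x,y,z&LL(v,x,y)\text{ twice},\ LL(v,x,z)&LR(x,y,z)\\
y<z\text{ in }U_R&\text{(D1)},\ RRR,\ x,y,z,w&RR(x,y,w),\ RR(x,z,w)&RR(x,y,z)\\
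y<z\text{ in }U_R&\text{(D2)},\ R,\ x,y,z,w&RR(x,y,w)\text{ twice}&RL(x,y,z)\\
u>x,\ y\in U_R&\text{(D3)},\ RR,\ x,y,w,u&RR(x,y,w)\text{ twice}&B(x;u,y)
\end{array}$$
In the last three rows, the type of the initial edge occurs twice in the $5$-set. So in every row a red initial edge would give four red edges, contrary to admissibility. Hence all the types in the last column are blue.
\end{proof}

Let $d=\lceil\log n\rceil$, and suppose that $L\ge(3n^3)^d$. Apply Claim 4 to $U=[L]$ and give the root the level $x$. Build the left subtree in the same way from $U_L$, and the right subtree from $U_R$. We can continue for $d$ generations, which gives a complete binary tree with $2^d\ge n$ leaves. By Property~A it is $T(S)$ for some $S\subset\{0,1\}^L$.

Consider any $4$-subset of $S$. Its root is a node $x$ of $T(S)$, and its other two nodes have levels in the set $U_L$ or $U_R$ chosen at $x$, according to the side on which they lie. By Claim 4 it is blue. So $S$ is a blue set of size at least $n$, a contradiction. \qed

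\end{document}
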